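\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inc}{\mathord{\uparrow}}
\newcommand{\dec}{\mathord{\downarrow}}
\newcommand{\init}{\iota}
\newcommand{\oL}{L_{\mathit{obs}}}

\title{Inclusion under Counter Observability:\\ A Proof without Determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A one-counter automaton (OCA) with counter observability attaches the value of its counter to each letter it produces, and so defines a language over an infinite alphabet. Bollig showed that universality and inclusion for these automata are PSPACE-complete. His proof goes through determinization and rests on a description of one-counter reachability by arithmetic progressions. We give a direct proof that needs neither. A pigeonhole argument, applied to words rather than runs, shows that a counterexample to inclusion can be chosen with exponentially bounded values. Such a counterexample can be guessed letter by letter. The only outside result used for the upper bound is Savitch's theorem. Separately, we also recover determinization and boolean closure, in exponential time and with a polynomial threshold.
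\end{abstract}

\section{Introduction}

Adding a single counter to a nondeterministic finite automaton is enough to make universality and language inclusion undecidable \cite{Greibach69,Ibarra79}. Bollig \cite{Bollig16} discovered that the picture changes when the counter of such a one-counter automaton (OCA) is \emph{observable}, that is, when each letter is output together with the current counter value. Both problems then become PSPACE-complete, and they are PSPACE-hard even if there is only one letter.

The upper bound is not obvious, because the counter is still hidden \emph{between} two letters. There, the automaton may silently climb very high, or descend to zero and test arithmetic properties of the value it has just output. The proof in \cite{Bollig16} handles this in several stages. A result of G\"oller, Mayr, and To \cite{GMT09} describes the silent excursions by arithmetic progressions. These become the guards of an extended automaton, whose runs are put into a normal form. The guards are then removed with the help of a modulo-counting automaton, and the result is determinized, complemented, and intersected as a visibly OCA \cite{BLS06}. Finally, a bound on the counter values in shortest runs allows one to explore this exponentially large automaton on the fly.

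In this paper, we prove the same theorem by working on the counterexample itself. We show that a word containing a very large value can be replaced by a smaller word that the given automata cannot distinguish from it. Only exponentially many values are therefore relevant, and the usual algorithm for finite automata applies.

What makes this shorter is that we never have to understand \emph{how} the silent excursions from a counter level depend on that level. They induce a binary relation on states, there are only exponentially many such relations, and two levels with the same relation are all we need. The upper bound thus consists of three short lemmas (Lemmas~\ref{lem:silent}, \ref{lem:move}, and~\ref{lem:small}), all proved from the definitions, and Savitch's theorem. It involves no arithmetic progressions, no periodicity, no encoding of words, and no auxiliary automaton model.

\paragraph{Related Work.}
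The model and the statements of Theorems~\ref{thm:main} and~\ref{thm:det} are Bollig's \cite{Bollig16}, and we know of no other earlier proof of them. Our lower bound is his reduction in a slightly streamlined form, and the relations $E_x$ below record what he calls oscillations. His paper also proves expressive equivalence with the strong automata of \cite{CST15}. That is a separate result, which we do not revisit.

Shortening a \emph{run} of an OCA by matching two counter levels is the classical hill-cutting technique, which goes back to Valiant and Paterson \cite{VP75}; see \cite{EWY10,CCHPW19} for sharp bounds. Summarizing the excursions to one side of a boundary by a relation on states is Shepherdson's idea for two-way automata \cite{Shepherdson59}. Our contribution is to combine the two so that hill cutting applies to all runs on a word at once, and hence preserves rejection as well as acceptance. Mathew et al.\ \cite{MPSS23} pump witnesses in weighted OCAs in which all runs on a word move the counter in the same way, and they obtain a PSPACE bound for equivalence in the boolean case. In our setting, runs on the same word may move the counter very differently.

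\paragraph{Outline.}
Section~\ref{sec:oca} recalls the model and some standard facts. Section~\ref{sec:main} bounds the values in a counterexample and proves PSPACE-completeness. Section~\ref{sec:det}, on which that proof does not depend, derives determinization and boolean closure. Section~\ref{sec:conclusion} contains closing remarks.

\section{One-Counter Automata with an Observable Counter}\label{sec:oca}

We write $\N=\{0,1,2,\ldots\}$ and denote the empty word by $\epsilon$. Binary relations are composed from left to right: $(p,q)\in MM'$ if $(p,r)\in M$ and $(r,q)\in M'$ for some $r$.

\subsection{Automata, Paths, and Languages}

\begin{definition}[OCA \cite{BLS06,Bollig16}]
An \emph{OCA} $\A=(Q,\Sigma,\init,F,m,\Delta)$ consists of a finite set of states $Q$, a nonempty finite alphabet $\Sigma$, an initial state $\init\in Q$, final states $F\subseteq Q$, a \emph{threshold} $m\in\N$, and transitions
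\[\Delta\subseteq Q\times\{0,\ldots,m\}\times(\Sigma\uplus\{\inc,\dec\})\times Q\,.\]
The second component of a transition is its \emph{test}. The size of $\A$ is $|Q|+|\Sigma|+m+|\Delta|$.
\end{definition}

The symbols $\inc$ and $\dec$ stand for increment and decrement. We set $e(\inc)=1$, $e(\dec)=-1$, and $e(a)=0$ for $a\in\Sigma$. For $\sigma\in\Sigma\cup\{\inc,\dec\}$ and $x\in\N$, let
\[\Delta_{\sigma,x}=\{(p,q)\mid (p,\min\{x,m\},\sigma,q)\in\Delta\}\,.\]
A \emph{configuration} is a pair $(p,x)\in Q\times\N$, and $x$ is its \emph{level}. There is a \emph{$\sigma$-step} from $(p,x)$ to $(q,x+e(\sigma))$ if $(p,q)\in\Delta_{\sigma,x}$ and $x+e(\sigma)\ge0$. The step outputs $(\sigma,x)$ if $\sigma\in\Sigma$, and $\epsilon$ otherwise. A \emph{path} is a finite, possibly empty, sequence of consecutive steps. Its output is the concatenation of their outputs, and it is \emph{silent} if this is $\epsilon$. A \emph{run} is a path that starts in $(\init,0)$. It is \emph{accepting} if it ends in a state of $F$, on any level. The language $\oL(\A)\subseteq(\Sigma\times\N)^\ast$ is the set of outputs of accepting runs.

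By a \emph{word} we mean an element $w=(a_1,x_1)\ldots(a_\ell,x_\ell)$ of $(\Sigma\times\N)^\ast$. The numbers $x_i$ are its \emph{values}. For $h\in\N$, we let $w^{+h}=(a_1,x_1+h)\ldots(a_\ell,x_\ell+h)$.

\begin{example}\label{ex:primes}
Let $d_1,\ldots,d_k$ be the first $k$ primes. An OCA with threshold $1$ and $2+\sum_i d_i$ states can climb to any level $x$, output $(a,x)$, choose some $i$, and count modulo $d_i$ while descending to zero, moving to its final state if the remainder is nonzero. It accepts $(a,x)$ iff $\prod_i d_i$ does not divide $x$. Its language therefore does not include $\{(a,x)\mid x\ge1\}$, but every counterexample has a value of at least $2^k$. So we cannot hope for a polynomial bound on the values.
\end{example}

\subsection{Standard Facts}

We use two results from complexity theory.

\begin{theorem}[Savitch \cite{Savitch70}]\label{thm:savitch}
Every problem decidable in nondeterministic polynomial space is decidable in deterministic polynomial space.
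\end{theorem}

\begin{theorem}[Meyer and Stockmeyer \cite{MS72}]\label{thm:nfa}
It is PSPACE-hard to decide whether a given nondeterministic finite automaton over a given finite alphabet $\Gamma$ accepts all of $\Gamma^\ast$.
\end{theorem}

Now fix an OCA $\A$ with $n$ states and threshold $m$. For $x,y\in\N$ and a word $w$, let
\[R_{x,y}(w)=\{(p,q)\mid\text{some path from $(p,x)$ to $(q,y)$ has output $w$}\}\,,\qquad E_x=R_{x,x}(\epsilon)\,.\]
Two properties of paths will be used throughout.

\begin{description}
\item[Translation.] If we add the same integer to all levels of a path, and all levels are at least $m$ both before and after doing so, then we obtain a path. Its output values change by the same integer. Indeed, only the test $m$ is ever used.

\item[Splitting.] Let $u,v$ be words and $x,y\in\N$. Let $s$ be the last value of $u$ (or $x$, if $u=\epsilon$) and $t$ the first value of $v$ (or $y$, if $v=\epsilon$). If $s\le h\le t$ or $s\ge h\ge t$, then
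\[R_{x,y}(uv)=R_{x,h}(u)\,R_{h,y}(v)\,.\]
Here ``$\supseteq$'' is concatenation of paths. For ``$\subseteq$'', the counter changes by at most one per step, so it visits $h$ on its silent way from $s$ to $t$.
\end{description}

The next lemma is ordinary hill cutting. We include its proof for completeness.

\begin{lemma}[cf.\ \cite{VP75,EWY10}]\label{lem:silent}
Let $K\ge\max\{x,y,m\}$. A shortest silent path from $(p,x)$ to $(q,y)$ stays below level $K+n^2$.
\end{lemma}

\begin{proof}
Otherwise, mark a point of the path on level $K+n^2$. For $K\le h\le K+n^2$, let $\rho_h$ be the maximal subpath around the mark whose levels are all at least $h$. It starts and ends on level $h$. Among these $n^2+1$ subpaths, two have the same first state and the same last state, say $\rho_h$ and $\rho_{h'}$ with $h<h'$. Replacing $\rho_h$ with its proper subpath $\rho_{h'}$, translated down by $h'-h$, gives a shorter silent path, a contradiction.
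\end{proof}

\section{Bounding and Finding Counterexamples}\label{sec:main}

We begin with an informal account of the argument. Suppose that a word $w$ contains a very large value. For each level $h$ below that value, consider the maximal factor around it whose values are all at least $h$. Every path from level $0$ to level $0$ with output $w$ crosses level $h$ just before this factor and again just after it. The prefix and the suffix of $w$ are thus summarized by one relation on states each. If two levels $h<h'$ have the same summaries, we would like to lower the factor for $h'$ and put it in the place of the factor for $h$.

Translation alone does not justify this, since a path may dive to zero between two letters of the factor. However, such a dive is necessarily silent, so all that matters about it is recorded in $E_{h'}$. It is therefore enough to ask that $E_h=E_{h'}$ as well.

Section~\ref{sec:move} proves this claim, Section~\ref{sec:small} carries out the pigeonhole argument, and Section~\ref{sec:univ} deduces the main theorem.

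\subsection{Moving a Word to Another Level}\label{sec:move}

\begin{lemma}\label{lem:move}
Let $h,h'\ge m$ be such that $E_h=E_{h'}$. Then $R_{h,h}(v^{+h})=R_{h',h'}(v^{+h'})$ for every word $v$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show ``$\subseteq$''. Take a path from $(p,h)$ to $(q,h)$ with output $v^{+h}$ and cut it at every visit to level $h$. There are two kinds of pieces.
\begin{itemize}
\item A piece that never goes below $h$ is translated by $h'-h$.
\item Any other piece starts with a decrement and stays below $h$ until its last configuration. It is silent, because $v^{+h}$ has no value below $h$. Its first and last state hence form a pair in $E_h=E_{h'}$, and we replace it with a silent path between the same states that starts and ends on level $h'$.
\end{itemize}
The new pieces form a path from $(p,h')$ to $(q,h')$ with output $v^{+h'}$.
\end{proof}

\subsection{From Arbitrary Words to Words with Small Values}\label{sec:small}

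\begin{lemma}[small values]\label{lem:small}
Let $K=m+2^{3n^2}$. For every word $w$, there is a word $w'$ with all values below $K$ such that $R_{0,0}(w')=R_{0,0}(w)$.
\end{lemma}

\begin{proof}
Suppose that $w$ has a value of at least $K$, and mark its position. We construct a word $w'$ with $R_{0,0}(w')=R_{0,0}(w)$ and a smaller sum of values. The lemma then follows by induction on that sum.

For $m\le h\le K$, write $w=u_h\,v_h^{+h}\,z_h$, where $v_h^{+h}$ is the maximal factor around the mark whose values are all at least $h$. By maximality, the last value of $u_h$ and the first value of $z_h$ are below $h$, if they exist. Splitting twice, we get, for every nonempty word $v$,
\begin{equation}\label{eq:split}
R_{0,0}(u_h\,v^{+h}\,z_h)=R_{0,h}(u_h)\;R_{h,h}(v^{+h})\;R_{h,0}(z_h)\,.
\end{equation}
There are $2^{3n^2}+1$ choices for $h$, but only $2^{3n^2}$ triples of relations on $Q$. So the triple
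\[\bigl(R_{0,h}(u_h),\;E_h,\;R_{h,0}(z_h)\bigr)\]
is the same for two levels $h<h'$. Let $w'=u_h\,v_{h'}^{+h}\,z_h$. By \eqref{eq:split} and Lemma~\ref{lem:move},
\begin{align*}
R_{0,0}(w')&=R_{0,h}(u_h)\;R_{h,h}(v_{h'}^{+h})\;R_{h,0}(z_h)\\
&=R_{0,h'}(u_{h'})\;R_{h',h'}(v_{h'}^{+h'})\;R_{h',0}(z_{h'})\;=\;R_{0,0}(w)\,.
\end{align*}
The sum of values has decreased, since $u_h$ is a prefix of $u_{h'}$, $z_h$ is a suffix of $z_{h'}$, and the nonempty middle factor has been lowered.
\end{proof}

\subsection{Deciding Universality and Inclusion}\label{sec:univ}

The \emph{universality problem} asks whether a given OCA $\A$ satisfies $\oL(\A)=(\Sigma\times\N)^\ast$. The \emph{inclusion problem} asks whether two given OCAs satisfy $\oL(\A_1)\subseteq\oL(\A_2)$.

It is convenient to view $\A_1$ and $\A_2$ as one automaton. We may assume that they have the same alphabet, by taking the union, and the same threshold, by copying the transitions with the largest test for each additional test. Add to $\A_i$ a fresh state $f_i$ and, for every test, an increment from each final state to $f_i$ as well as increment and decrement loops on $f_i$. The disjoint union of the two results is the \emph{join} of $\A_1$ and $\A_2$. It has polynomial size, and its own initial and final states will play no role. If $\init_i$ is the initial state of $\A_i$, then the relations of the join satisfy, for all words $w$ and all $x\in\N$,
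\begin{equation}\label{eq:accept}
w\in\oL(\A_i)\quad\Longleftrightarrow\quad(\init_i,f_i)\in R_{0,x}(w)\,.
\end{equation}

\begin{theorem}[Bollig \cite{Bollig16}]\label{thm:main}
Universality and inclusion for OCAs with counter observability are PSPACE-complete. Both problems are PSPACE-hard even for $|\Sigma|=1$.
\end{theorem}

\begin{proof}
Universality is the case of inclusion where $\A_1$ has one state, which is final, and all transitions. So it suffices to prove the upper bound for inclusion and the lower bound for universality.

\medskip\noindent\emph{Upper bound.}
Let the join of $\A_1$ and $\A_2$ have state set $Q$, with $|Q|=n$, and threshold $m$. The number $K=m+2^{3n^2}$ has polynomially many bits. By \eqref{eq:accept} and Lemma~\ref{lem:small}, inclusion fails iff there is a word $w=(a_1,x_1)\ldots(a_\ell,x_\ell)$ with values below $K$ such that $R_{0,0}(w)$ contains $(\init_1,f_1)$ but not $(\init_2,f_2)$. Letting $x_0=0$, we have by definition
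\[R_{0,0}(w)=R_{x_0,x_1}(\epsilon)\,\Delta_{a_1,x_1}\;\cdots\;R_{x_{\ell-1},x_\ell}(\epsilon)\,\Delta_{a_\ell,x_\ell}\;R_{x_\ell,0}(\epsilon)\,.\]

For $x,y<K$, we can test $(p,q)\in R_{x,y}(\epsilon)$ in nondeterministic polynomial space by guessing a silent path step by step, since levels below $K+n^2$ suffice by Lemma~\ref{lem:silent}. By Theorem~\ref{thm:savitch}, the whole relation $R_{x,y}(\epsilon)$ can therefore be computed in deterministic polynomial space.

Now guess $w$ letter by letter and evaluate the above product from left to right, storing only the latest value and the product so far, which is a relation on $Q$. At the end, check the two pairs. This decides non-inclusion in nondeterministic polynomial space. By Theorem~\ref{thm:savitch} again, inclusion is in PSPACE.

\medskip\noindent\emph{Lower bound.}
We reduce from the problem of Theorem~\ref{thm:nfa}. Name the letters of the given finite automaton $0,\ldots,m$. Build an OCA with alphabet $\{a\}$, threshold $m$, and the same states, initial state, and final states. Each transition $(p,k,q)$ becomes $(p,k,a,q)$, and each state gets increment and decrement loops for all tests. This OCA accepts $(a,x_1)\ldots(a,x_\ell)$ iff the finite automaton accepts $\min\{x_1,m\}\ldots\min\{x_\ell,m\}$. Hence one is universal iff the other is.
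\end{proof}

\begin{remark}
The threshold enters $K$ only additively, and the algorithm accesses transitions only through the relations $\Delta_{\sigma,x}$. The same proof thus gives membership in PSPACE when transitions are guarded by intervals $[c,d]$ or $[c,\infty)$ whose endpoints are written in binary: take $m$ to be one more than the largest constant.
\end{remark}

\section{Relation with Determinization}\label{sec:det}

The proof of the main theorem is now complete. The original proof yields determinization and boolean closure along the way, and we show in this section that the relations $R_{x,y}$ give these results, too.

An OCA is \emph{deterministic} if each state has exactly one transition for each test and each $\sigma\in\Sigma\cup\{\inc,\dec\}$. A \emph{reversal} is an increment directly followed by a decrement, or vice versa. Call a run \emph{straight} if it has no reversal and does not end with a counter operation. This is the normal form of \cite{Bollig16}. A deterministic OCA has exactly one straight run with any given output.

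The construction will be a variant of Bollig's powerset construction. It has to determine $E_x$ from a finite amount of information about $x$, so here we do need periodicity. The following lemma is in the spirit of \cite{GMT09}, but asks for less, since one exponential period will do. Its first step is a weak form of classical results on powers of relations (cf.\ \cite{Schwarz70}).

\begin{lemma}\label{lem:period}
In an OCA with $n$ states and threshold $m$, we have $E_x=E_{x+n!}$ for all $x\ge m+2n^2$.
\end{lemma}

\begin{proof}
First, every relation $M$ on $Q$ satisfies $M^k=M^{k'}$ whenever $k,k'\ge2n^2$ and $k\equiv k'\pmod{n!}$. Indeed, an $M$-walk of length $k$ visits a state $r$ that lies on a cycle of some length $c\le n$. Cut the walk at $r$. In each of the two parts, delete closed subwalks of length divisible by $c$ as long as possible. Afterwards, neither part repeats a pair (state, position modulo $c$), so each is shorter than $nc$. The total length is now below $k'$ and congruent to $k'$ modulo $c$, and copies of the cycle at $r$ bring it up to $k'$.

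Next, consider silent paths that never go below level $m$. Let $D$, $U$, and $H_k$ be the relations on $Q$ given by such paths from level $m+1$ to $m$, from $m$ to $m+1$, and from $m+k$ to $m+k$, respectively. Then
\[E_{m+k}=H_k\,\cup\,D^k\,E_m\,U^k\,.\]
The inclusion ``$\supseteq$'' holds by translation. For ``$\subseteq$'', take a path that does go below $m$. Cut it at its first visits to $m+k-1,\ldots,m$ and at its last visits to $m,\ldots,m+k-1$. The middle piece gives a pair in $E_m$. Translated down, the $k$ pieces before it give pairs in $D$, and the $k$ pieces after it give pairs in $U$.

It remains to see that $H_k$ is the same for all $k\ge n^2$. A shortest path witnessing a pair in $H_k$ stays above level $m+k-n^2$. This is the proof of Lemma~\ref{lem:silent} upside down: use the maximal subpaths with levels \emph{at most} $h$, for $m+k-n^2\le h\le m+k$, and translate the inner one \emph{up}, which keeps all levels at least $m$. The path can therefore be translated into a witness for $H_{k'}$, for any $k'\ge n^2$.
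\end{proof}

Determinization and complementation are the cases $L=\oL(\A_1)$ and $L=(\Sigma\times\N)^\ast\setminus\oL(\A_1)$ of the next theorem.

\begin{theorem}[cf.\ \cite{Bollig16}]\label{thm:det}
Let $\A_1$ and $\A_2$ be OCAs over $\Sigma$, and let $L$ be a boolean combination of $\oL(\A_1)$ and $\oL(\A_2)$. One can compute, in exponential time, a deterministic OCA $\B$ with polynomial threshold such that $\oL(\B)=L$ and all accepting runs of $\B$ are straight.
\end{theorem}

\begin{proof}
All relations refer to the join of $\A_1$ and $\A_2$, which has $n$ states and threshold $m$. The threshold of $\B$ is $m'=m+2n^2+1$. A state of $\B$ has three components:
\begin{itemize}
\item the current level modulo $n!$;
\item a flag that records whether a reversal has occurred and, if not, whether the last step was an increment, a decrement, or neither (so it tells us whether the run is straight);
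\item a relation $M$, initially $E_0$, which a $\sigma$-step from level $x$ replaces with $M\,\Delta_{\sigma,x}\,E_{x+e(\sigma)}$.
\end{itemize}
By Lemma~\ref{lem:period}, the update of $M$ depends on $x$ only through the test $\min\{x,m'\}$ and the stored residue, so it is well defined. Transitions that can never be taken get an arbitrary target. There are exponentially many states, and the required relations $E_0,\ldots,E_{m'+n!}$ can be computed in exponential time by graph search, thanks to Lemma~\ref{lem:silent}.

We claim that $M=R_{0,x}(w)$ after every run of $\B$ that has no reversal, outputs $w$, and ends on level $x$. This is true for the empty run. Suppose that a further $\sigma$-step creates no reversal and leads to level $x'$ and total output $w'$. We have to show
\[R_{0,x'}(w')=R_{0,x}(w)\,\Delta_{\sigma,x}\,E_{x'}\,.\]
The inclusion ``$\supseteq$'' is concatenation. For ``$\subseteq$'', take a path of the join from level $0$ to level $x'$ with output $w'$. If $\sigma\in\Sigma$, cut it around its last output step. If $\sigma=\inc$, then $\B$ has not decremented since its last output (or its start), so the last value of $w$ (or $0$, if $w=\epsilon$) is at most $x$. The path thus takes a step from level $x$ to level $x+1$ after all its outputs, and we cut it around that step. The case $\sigma=\dec$ is symmetric.

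By the claim and \eqref{eq:accept}, the relation $M$ at the end of the straight run with output $w$ tells us which of $\A_1,\A_2$ accept $w$, and hence whether $w\in L$. We make a state final iff its flag indicates a straight run and its relation indicates membership in $L$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Inclusion under counter observability is in PSPACE because hills can be cut out of words, and not only out of runs. Observability is used at two points of this argument. It forces all runs on a word to cross a given level between the same two letters, and it forces excursions below the values of a factor to be silent.

We have not tried to optimize the bound $m+2^{3n^2}$ of Lemma~\ref{lem:small}. Example~\ref{ex:primes} rules out a polynomial bound, and it would be interesting to know the exact order of growth.

\end{document}
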